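\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\large\bf Exact orientation dependence of depinning in the two-dimensional random-field clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the zero-temperature depinning of a wall between orientations $0$ and $\theta_R$ in the driven $p$-state random-field clock model. For Metropolis dynamics, weak uniform disorder, $p\le 9$ and $\theta_R<\pi$, we obtain the transition field exactly. It is proportional to $1/\sin(\theta_R-\pi/p)$. For $p=6$ and $\theta_R=\pi$, the transition field stays positive as the disorder vanishes. For $p\ge6$ it is exactly zero once $p$ times the disorder strength is large. For heat-bath dynamics the sine law extends beyond the first-order regime, and in an explicit range of parameters the growth and roughness exponents do not depend on the orientation.
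\end{abstract}

\maketitle

\section{Introduction}

At zero temperature, a wall in a disordered magnet propagates only when the driving field exceeds a transition field $H_c$. The standard microscopic description is the driven random-field Ising model \cite{ji91,now98}. Short-time simulations in two dimensions gave exponents that vary with the disorder \cite{qin12a}. Drossel and Dahmen \cite{dro98} and Grassberger \cite{gra18} argued instead for ordinary percolation with long crossovers.

Much less is known when the wall has an internal structure. An internal phase can change the transition \cite{lec09}, and Bloch lines accompany disorder-dependent exponents in simulations of thin films \cite{ska22}.

The closest work to ours is the Monte Carlo study of the $p$-state clock model by Qin, Zheng and Zhou \cite{qin12}. They found that $H_c$ and the exponents change with the angle $\theta_R$ between the domains, the smallest angle being the hardest to drive. For weak uniform disorder of strength $\Delta$ they reported a first-order transition at $H_c=\Delta$. They also observed a maximum of $H_c(\Delta)$ and inferred that $H_c\to0$ as $p\to\infty$. We know of no exact results on these questions.

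In this paper we derive the orientation law
\begin{equation}
H_c(\theta_R)\,\sin(\theta_R-\pi/p)=\text{constant},\label{law}
\end{equation}
and examine each of the other findings. Three of our four theorems use the Metropolis rule of Ref.~\cite{qin12}. The one on exponents uses the heat-bath rule.

Several tools are borrowed. The splitting of clock walls into elementary steps is classical \cite{ein80}. Counting energy-lowering moves, and combining symmetry with ergodicity, follow Nanda, Newman and Stein \cite{nan00}. Our comparison with an Ising wall adapts Middleton's no-passing argument \cite{mid92}. That argument does not apply to the Metropolis rule, under which a spin can jump past the direction of its local field.

Section II describes the model and its elementary steps. Section III contains the results and their proofs, and Sec.~IV the conclusions.

\section{Model and step analysis}

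\subsection{Model}

Let $p\ge3$, $\alpha=2\pi/p$ and $\vec e_k=(\cos k\alpha,\sin k\alpha)$. A site $x\in\mathbb Z^2$ in state $q_x$ has angle $\theta_x=q_x\alpha$ and spin $\vec S_x=\vec e_{q_x}$. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle xy\rangle}\vec S_x\cdot\vec S_y-\sum_x(H\vec e_0+\eta_x\vec e_{n_x})\cdot\vec S_x,\qquad H\ge0 .
\end{equation}
The $n_x$ are uniform on $\{0,\dots,p-1\}$. The $\eta_x$ are uniform on $[-\Delta,\Delta]$, unless stated otherwise. All these variables are independent. We call the two sums the exchange energy and the field energy, and write $\vec B_x$ for the sum of the four spins adjacent to $x$.

The wall has the $(11)$ orientation. The \emph{depth} of $x$ is $x_1+x_2$, and $\Lambda_n$ is the set of sites of depth at most $n$. With $u_1,u_2$ the lattice unit vectors, $x-u_i$ are the \emph{back} neighbors of $x$ and $x+u_i$ its \emph{front} neighbors. The left domain $\Lambda_0$ is a fixed boundary in state $0$. All other sites start in state $K$, with $0<\theta_R=K\alpha\le\pi$.

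A \emph{row} is a line of sites parallel to $(1,1)$. Except in Sec.~III\,B we identify $x$ with $x+(L,-L)$. This cylinder has $2L$ rows and $L$ sites at each depth.

A site is \emph{flipped} if it lies in $\Lambda_0$ or has changed state at least once. A site outside $\Lambda_0$ is \emph{active} if it has a flipped neighbor. Each site has a Poisson clock of rate one, and is updated when the clock rings, provided it is active. We consider two rules.

\emph{Metropolis rule.} One of the $p$ states is proposed uniformly, and accepted if it lowers $\mathcal H$.

\emph{Heat-bath rule.} The spin takes its state of lowest energy. Ties are resolved towards $\theta_R$.

The transition field $H_c$ is the infimum of the fields at which the wall is not pinned. The sense of pinning is specified with each result.

\subsection{Elementary steps}

Put
\begin{equation}
g(k)=\frac{\sin[(2k-1)\pi/p]}{\sin(\pi/p)} .
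\end{equation}
Then $g(1)=1$, $g(1-k)=-g(k)$, and $g(k)\ge1$ for $1\le k\le p/2$. Subtracting cosines, the energy released when $x$ moves from $k$ to $k-1$ is $2\sin^2(\pi/p)\,G_k(x)$, where
\begin{equation}
G_k(x)=\sum_{y\sim x}g(k-q_y)+Hg(k)+\xi_k(x),\qquad \xi_k(x)=\eta_x\,g(k-n_x).\label{gain}
\end{equation}
If $j$ neighbors are in state $k-1$ and the others in state $k$, the sum equals $2j-4$. An isolated step between $k-1$ and $k$ thus has the energetics of an Ising wall in the field $Hg(k)$.

The law of $\xi_k(x)$ does not depend on $k$, and we write $\xi$ for a variable with this law. Its support is $[-D,D]$, where
\begin{equation}
D=\frac{m_p\Delta}{\sin(\pi/p)},\qquad
m_p=\begin{cases}\cos(\pi/2p), & p\text{ odd},\\ \cos(\pi/p), & p\equiv0 \pmod 4,\\ 1,& p\equiv2\pmod 4.\end{cases}
\end{equation}
Equation (\ref{law}) says that the leading step $k=K$ alone sets the threshold. To prove it, we must show that the steps behind it neither push it through the disorder nor hold it back.

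\subsection{Weak fields}

Let $\varepsilon_p>0$ be the least nonzero value of $|\vec B\cdot(\vec e_k-\vec e_l)|/|\vec e_k-\vec e_l|$, where $\vec B$ is a sum of four clock vectors. For $p=6$ these projections are multiples of $1/2$ or of $\sqrt3/2$, and $\varepsilon_6=1/2$. In this subsection we use the Metropolis rule and assume
\begin{equation}
H+\Delta<\varepsilon_p .\label{weak}
\end{equation}
A proposal is then always rejected if it raises the exchange energy, and always accepted if it lowers it.

Call a site outside $\Lambda_0$ \emph{strained} if some change of its spin would lower the exchange energy. A move made at such a site is a strained move. Any other move connects two minimizers of the exchange energy. It therefore strictly lowers the field energy of the site, and it connects adjacent states unless $\vec B_x=0$.

\medskip\noindent{\bf Lemma 1.} \emph{The expected total number of strained moves is at most $C_pL$.}

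\emph{Proof.} Initially the exchange energy exceeds its minimum by at most $4L$. It never rises, and each decrease is at least $2\varepsilon_p\sin(\pi/p)$, so there are $O(L)$ decreases. A strained site is active. It moves at rate at most $1$, and lowers the exchange energy at rate at least $1/p$. The expected number of strained moves is thus at most $p$ times that of the decreases. $\square$

\medskip\noindent{\bf Lemma 2.} \emph{Let $p\le9$ or $K\le2$. Suppose a site in state $v$ has $\vec B\ne0$ and neighbors in states $a,b,c,d$, with $0\le a\le b\le v\le c\le d\le K$. Then every accepted new state lies in $[b,c]$.}

\emph{Proof.} The direction of $\vec B$ is $\gamma\alpha$ with $\gamma\in[0,K]$. The exchange energy cannot rise, so the new state has a representative between $v$ and $2\gamma-v$. By the reflection $k\mapsto K-k$, it suffices to show $2\gamma-v>b-1$. Put
\[
\Sigma(\mu)=\sum_{q=a,b,c,d}\sin[(q-\mu)\alpha]=|\vec B|\sin[(\gamma-\mu)\alpha].
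\]
We use that $\sin\phi'\ge\sin\phi$ for $0\le\phi\le\phi'\le\pi-\phi$.

If $b=0$, this inequality gives $\Sigma(v/2)\ge0$. Hence $\gamma\ge v/2$, as required.

If $b\ge1$, take $\mu=(v+b-1)/2$ and $t=v-\mu\in[1/2,K/2]$. Since $(d-\mu)+t=d-b+1\le K$, the terms with $c$ and $d$ are each at least $\sin t\alpha$. So
\[
\Sigma(\mu)\ge\psi(t)-\sin[(\mu-a)\alpha],\qquad \psi(t)=2\sin t\alpha-\sin[(t-1)\alpha].
\]
For $p\le9$ we have $\psi(1/2)=3\sin(\pi/p)>1$ and $\psi(p/4)=2-\cos\alpha>1$. These points are less than half a period apart, so the sinusoid $\psi$ is positive, hence concave, between them. Thus $\psi(t)>1$ and $\Sigma(\mu)>0$.

For $p\ge10$ and $K\le2$, either $t=1/2$ and $\mu-a\le3/2$, or $t=1$ and $\mu-a\le1$. Then $\Sigma(\mu)>0$ follows from $3\sin(\alpha/2)>\sin(3\alpha/2)$ or from $2\sin\alpha>\sin\alpha$. In every case $\gamma>\mu$, which is the claim. $\square$

\section{Exact results}

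\subsection{Weak uniform random fields}

\noindent{\bf Theorem 1.} \emph{Use the Metropolis rule. Let $\theta_R<\pi$ and $\Delta>0$, let $p\le9$ or $K\le2$, and assume (\ref{weak}). Put}
\begin{equation}
H_*=\frac{m_p\,\Delta}{\sin(\theta_R-\pi/p)} .\label{hstar}
\end{equation}
\emph{(a) If $H<H_*$, the expected number of sites outside $\Lambda_0$ that ever flip is $O(L)$.}

\emph{(b) If $H>H_*$, the depth of the leading step grows almost surely with velocity $L/[p(2L-1)]$.}

\medskip
Thus $H_c=H_*$ whenever $H_*+\Delta<\varepsilon_p$. At $H_c$ the velocity of a long wall jumps from $0$ to $1/(2p)$.

\emph{Proof.} Initially the states lie in $[0,K]$ and do not decrease from back to front. Since $\theta_R<\pi$, such a configuration has $\vec B_x\neq0$ everywhere, and Lemma 2 preserves both properties. So $\{x:q_x<K\}$ is always a \emph{staircase}, meaning a set that contains the back neighbors of each of its sites. The set of flipped sites is a union of staircases, hence also a staircase.

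(a) Call $x$ an obstacle if $Hg(K)+\xi_K(x)<0$. As $H<H_*$ means $Hg(K)<D$, obstacles have a density $\pi_0>0$. An unstrained move out of state $K$ must go to $K-1$ and lower the field energy, which is impossible at an obstacle. Hence the number of obstacles that ever flip is at most the number $N$ of strained moves.

At most $4^L$ staircases containing $\Lambda_0$ have exactly $n$ sites outside it, because the $2L$ boundary steps and the area determine the staircase. By the Chernoff bound, the probability that one of them has fewer than $\pi_0n/2$ obstacles among these sites is at most $4^Le^{-\pi_0n/8}$. The largest $n$ for which this occurs, $n_*$, therefore has mean $O(L)$. At most $n_*+2N/\pi_0$ sites ever flip, and Lemma 1 gives (a).

(b) Now $Hg(K)+\xi_K(x)>0$ at every site. Call $x$ a corner if $q_x=K$ and both its back neighbors are below $K$. At a corner Eq.~(\ref{gain}) gives $G_K>0$, so the proposal $K-1$ is accepted.

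By Lemma 1 there is almost surely a last strained move. Afterwards all moves join adjacent states and lower the field energy, so no site returns to $K$. The staircase $\{q_x<K\}$ then grows exactly when $K-1$ is proposed at a corner.

This is corner growth at rate $1/p$, that is, the totally asymmetric exclusion process \cite{ros81,lig85} with $L$ particles on a ring of $2L$ sites. Its stationary law is uniform, with $L^2/(2L-1)$ corners on average, and one unit of depth takes $L$ sites. The stated velocity holds almost surely for every integer starting time and every starting staircase. There are countably many of these, so (b) follows. $\square$

\medskip
For $p=6$ we obtain $H_c=2\Delta$ at $\theta_R=\pi/3$ when $\Delta<1/6$, and $H_c=\Delta$ at $\theta_R=2\pi/3$ when $\Delta<1/4$.

For odd $p$, Ref.~\cite{qin12} takes $\theta_R=\pi(p-1)/p$. Equation (\ref{hstar}) then gives $H_c/\Delta=1$, $1$, $1.247$ and $1.532$ for $p=3$, $5$, $7$ and $9$. At weak disorder, the reported $H_c=\Delta$ is therefore exact for $p=3$ and $5$, and fails for $p=7$ and $9$.

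\subsection{Antiparallel domains}

For $\theta_R=\pi$ the spins can turn in either sense. Parts of the wall with opposite senses are separated by the lattice analogue of Bloch lines, and this changes the threshold.

\medskip\noindent{\bf Theorem 2.} \emph{Use the Metropolis rule on the infinite lattice, with $p=6$, $\theta_R=\pi$, $\Delta\ge0$ and $H+\Delta<1/2$. Almost surely, only finitely many sites outside $\Lambda_0$ ever flip in each row. Hence $H_c\ge1/2-\Delta$.}

\medskip
In particular $H_c>\Delta$ for $\Delta<1/4$, and the wall is pinned even without disorder.

\emph{Proof.} Nothing moves if $H=\Delta=0$, so we exclude this case. The process is constructed from independent fields, clocks and proposals \cite{lig85}. It is therefore ergodic under the shift by $(1,-1)$. Its law is also invariant under $x_1\leftrightarrow x_2$ and under $\theta\to-\theta$.

Let $N_n$ be the expected total number of strained moves at a site of depth $n$. Over finite times the process is the local limit of the cylinder processes, so Lemma 1 and Fatou's lemma give
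\begin{equation}
\sum_nN_n<\infty .\label{sum}
\end{equation}
A site makes at most five consecutive unstrained moves. Hence every spin has a final state.

\emph{Step 1: an invariant order.} Label the states $0,\pm1,\pm2,3$, and call $|q_x|$ the level. Sites of level $1$ or $2$ have a sign. We claim that levels never decrease from back to front, and that neighbors never have opposite signs. Assume this before a move at $x$.

If $x$ has neighbors of both signs, its level is $0$ or $3$, and its other two neighbors share its state. Then $\vec B_x$ is a positive multiple of $\vec S_x$, and $x$ cannot move.

Otherwise, after a reflection, all five states lie in $[0,3]$. If $\vec B_x\ne0$, Lemma 2 preserves the claim. If $\vec B_x=0$, the back neighbors are in state $0$ and the front neighbors in state $3$, so any new state preserves it.

\emph{Step 2: markers.} A \emph{marker} is a bond that currently joins levels $1$ and $2$. For $y$ behind $x$, checking the pairs of levels gives
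\begin{equation}
1-\cos(\theta_x-\theta_y)=\cos\theta_y-\cos\theta_x-\tfrac12\,\mathbf 1\{yx\text{ is a marker}\}.
\end{equation}
The cosines on the right cancel around each site. So the number of markers never decreases, and unstrained moves conserve it.

With positive probability before time $1$, two sites of depth $1$ move to state $1$ and their common front neighbor moves to state $2$. The mean number of markers per unit length is thus at least some $c_0>0$ for all $t\ge1$.

In Steps 3 and 4 we suppose that all sites end in state $0$, and derive a contradiction. This event is shift invariant, so we may suppose that it has probability one.

\emph{Step 3: local rules.} Call a site \emph{good} if it makes no strained move. Its field energy $U$ decreases at each move, so it never revisits a state. It leaves state $3$ at one time $T(x)$ and reaches state $0$ at one time $T'(x)$. For good neighbors with $y$ behind $x$, Step 1 gives $T(y)<T(x)$ and $T'(y)<T'(x)$. Call a bond \emph{marked} if it is ever a marker. Then
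\begin{equation}
yx\text{ is marked}\iff T(x)<T'(y).\label{marked}
\end{equation}
The forward implication is immediate. Conversely, suppose $T(x)<T'(y)$. Between these times both sites have a common sign, so $\vec B\ne0$ at both and they move by single steps. Markers are conserved, so $y$ is at level $2$ at time $T(x)$, and $x$ is at level $1$ at time $T'(y)$. The pair passes from levels $(2,2)$ to $(1,1)$, and must pass through $(1,2)$.

A good site that makes the step $2\to1$ has $U(3)>U(2)>U(1)>U(0)$. As $U$ is linear in the spin,
\[
U(3)=U(2)-U(1)=-U(0),\qquad U(-2)=-U(1),\qquad U(-1)=-U(2).
\]
Hence $U(\pm2)>0>U(\pm1)$. The same holds for the step $-2\to-1$. Such a site therefore passes from level $2$ to level $1$ exactly once. Let $\chi(x)$ be its sign at that moment.

From now on consider sites all of whose sites within distance $3$ are good. At the passage just described, the marked back bonds of $x$ cease to be markers and its marked front bonds become markers. Conservation gives the first rule:

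(R1) Each site has as many marked back bonds as marked front bonds. The two ends of a marked bond have the same $\chi$.

Next take a plaquette with back site $w$, side sites $l,r$ and front site $z$. Suppose $wl$ and $lz$ are marked. Then $l$ is at level $2$ at time $T(z)$ and at level $1$ at time $T'(w)$. So
\[
T(r)<T(z)<T'(w)<T'(r),
\]
and $wr$ and $rz$ are marked by (\ref{marked}). By (R1), $w$ and $z$ are \emph{full}, meaning that all four of their bonds are marked. Applying this to the two plaquettes in which a full site is a side site shows that all its neighbors are full. In particular $l$ is full. This gives the second rule:

(R2) All neighbors of a full site are full. Any other site has either no marked bond or exactly two collinear ones.

\emph{Step 4: the contradiction.} A lattice line parallel to $u_1$ or $u_2$ has one site at each depth. By (\ref{sum}) and the Borel--Cantelli lemma, (R1) and (R2) hold on each line from some depth on.

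Suppose a $u_1$-line has infinitely many full sites. Then it is eventually full, with constant $\chi$. The same follows for the adjacent lines, and so for all $u_1$-lines, with one common sign. The events that this happens with sign $+$ and with sign $-$ are disjoint, shift invariant and equally likely. Both therefore have probability zero. So every line, in either direction, has finitely many full sites. By (R2), its bonds are eventually all marked or eventually all unmarked.

Suppose that, for some $n_0$, a given line is marked from depth $n_0$ on with positive probability. By ergodicity and reflection there is such a $u_1$-line, and it crosses infinitely many such $u_2$-lines at increasing depths. The crossings are full sites, which is impossible. So all lines are eventually unmarked. The probability $P_n$ that a site of depth $n$ has a marked front bond therefore tends to zero.

Now count the markers with both ends at depth at least $n$. There are none initially. Their number can increase, by at most two, only in a strained move at depth at least $n$, or in an unstrained move at a site of depth $n$ with a marked front bond. All other markers disappear as $t\to\infty$, because all sites end in state $0$. Step 2 then yields
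\[
c_0\le2\sum_{m\ge n}N_m+10(P_n+N_n).
\]
The right side tends to zero, a contradiction.

\emph{Step 5: the leading step stops.} Almost surely some site has final level at least $1$. The set of such sites is closed under forward steps, hence connected. If no site ended in state $3$, this whole set would have one sign. That has probability zero, by the symmetry argument of Step 4.

So some site ends in state $3$, and by Step 1 so does its entire forward quadrant. Every row eventually lies in this quadrant. A site that leaves state $3$ and returns to it makes a strained move, and by (\ref{sum}) each row has finitely many such sites. $\square$

\subsection{Strong uniform and Gaussian random fields}

Here $\eta_x$ is either uniform, or Gaussian with mean zero and standard deviation $\sigma$. Let $w$ denote $\Delta$ or $\sigma$.

\medskip\noindent{\bf Theorem 3.} \emph{There are absolute constants $C_0,C,c>0$ with the following property. Under the Metropolis rule, for $p\ge6$, any $\theta_R$ and $pw\ge C_0(4+H)$, the probability that no site of depth $n$ ever flips is at most $CnLe^{-cL}$.}

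\medskip
The front of flipped sites thus travels a distance exponential in $L$. Taking $H=0$ shows that $H_c=0$ whenever $pw\ge4C_0$.

\emph{Proof.} We may fix the spins beyond depth $n$. The dynamics then ends in a state where no active site can lower its energy. An active unflipped site has its total local field in the wedge $\mathcal W$ of half-angle $\pi/p$ about $\vec e_K$. Put $R=4+H$ and
\[
Q=\sup_{|\vec b|\le R}\Pr(\vec b+\eta_x\vec e_{n_x}\in\mathcal W).
\]
Fix a set $S$ of sites, and run a second process with the same clocks, in which the sites of $S$ are never updated. Its final state is independent of the random fields on $S$. If no site of $S$ flips in the true process, the two processes coincide. Conditioning on the second one gives
\begin{equation}
\Pr(\text{all sites of $S$ end active and unflipped})\le Q^{|S|}.\label{freeze}
\end{equation}

If depth $n$ is not reached, the active unflipped sites separate the two ends of the cylinder. By planar duality they contain a circuit around it, made of axial and diagonal steps. A shortest such circuit has at least $L$ distinct sites, and no two consecutive steps can be replaced by one.

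An axial step then has one axial and two diagonal continuations. A diagonal step has two axial and three diagonal continuations. The resulting transfer matrix has largest eigenvalue $2+\sqrt5$. By (\ref{freeze}), the probability in question is at most $CnL[(2+\sqrt5)Q]^L$. It suffices to show $Q\le0.23$.

The density of $\eta_x$ is at most $\rho=1/(2w)$. The line $\vec b+\mathbb R\vec e_{n_x}$ passes within $R$ of the apex of $\mathcal W$. It makes an angle $i\pi/p$ with the axis, where $0\le i\le p/2$ is an integer.

The case $i\le1$ occurs for two values of $n_x$ if $p$ is even, and for three if $p$ is odd. There, membership in $\mathcal W$ requires $\pm\eta_x\ge-R$ for a fixed sign, which has probability at most $1/2+\rho R$.

Each $i\ge2$ occurs for at most four values of $n_x$. The line then meets $\mathcal W$ in a segment of length at most
\[
\frac{R\sin\alpha}{\sin[(i-1)\pi/p]\,\sin[(i+1)\pi/p]}\le\frac{\pi Rp}{2(i-1)^2}.
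\]
Using $\sum_{j\ge1}\min(1,A/j^2)\le2\sqrt A$ and writing $u=\rho R/p$, we get
\[
Q\le\tfrac3{14}+3u+8\sqrt{\pi u/2}.
\]
This is below $0.23$ for $u\le10^{-6}$. $\square$

\medskip
The constant is far from optimal. Nevertheless, at fixed disorder $H_c$ vanishes at a finite $p$, which sharpens the limit inferred in Ref.~\cite{qin12}. Together with Theorem 1, the result also proves that $H_c(\Delta)$ is not monotonic for $6\le p\le9$ and $\theta_R<\pi$.

\subsection{Orientation and critical exponents}

We now go beyond the first-order regime, using the heat-bath rule. We call a wall pinned if the expected greatest depth it ever reaches is $L^{o(1)}$, that is, smaller than every positive power of $L$.

The reference system is an Ising wall with independent fields $\xi(x)$ distributed as $\xi$. Its flipped set $I(t)$ starts from $\Lambda_0$. When the clock at $x$ rings, $x$ joins if it has $j\ge1$ neighbors in the set and
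\begin{equation}
2j-4+F+\xi(x)>0.\label{ising}
\end{equation}
Let $R_L(F)$ be its expected greatest depth, which is nondecreasing in $F$, and let $F_c$ be its transition field. Neither depends on $\theta_R$.

For $0<D<2$ we have
\begin{equation}
F_c=D\quad\text{if }D\le1,\qquad 2-D\le F_c<D\quad\text{if }D>1.\label{fc}
\end{equation}
This change at $D=1$ is familiar for uniform Ising fields \cite{ji91,gra18}, and we check it for the law of $\xi$. Let $\pi_0=\Pr(F+\xi\le0)$ and $\pi_1=\Pr(F+\xi>2)$.

For $F>D$ the wall never stops. For $F<\min(D,2-D)$, the set $I(t)$ is a staircase that adds no site with $F+\xi\le0$. It reaches depth $n$ with probability at most $L(1-\pi_0)^n$, so it is pinned.

For the strict inequality, note that a stopped wall is bounded by a simple dual circuit around the cylinder. Suppose it has $n\ge2L$ edges and $m$ turns, half of which are in each sense. At least $n/4$ sites on its outer side have $F+\xi\le2$, and at least $m/8$ have $F+\xi\le0$. The probability of this is at most $(1-\pi_1)^{n/8}\pi_0^{m/16}$. Summing over circuits that start with a given edge gives at most
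\[
[(1-\pi_1)^{1/8}(1+2\pi_0^{1/16})]^n .
\]
For $D>1$ and $F$ slightly below $D$, the bracket is less than one. The wall then travels exponentially far, which proves (\ref{fc}).

We define the height in row $y$ by the line magnetization,
\begin{equation}
h(y,t)=\sum_{x\in\text{row }y,\ x\notin\Lambda_0}\frac{\cos\theta_x(t)-\cos\theta_R}{\cos(\theta_R-\alpha)-\cos\theta_R}.
\end{equation}
Up to a constant factor and a shift, this is the height used in Ref.~\cite{qin12}. Let $h_I(y,t)$ count the sites of $I(t)\setminus\Lambda_0$ in row $y$. Brackets denote the average over rows and all randomness.

\medskip\noindent{\bf Theorem 4.} \emph{Use the heat-bath rule, with $0<D<2$ and $\theta_R\le\pi-\alpha$.}

\emph{(a) We have $F_c/\max_{1\le k\le K}g(k)\le H_c\le F_c/g(K)$. In particular, for $\theta_R\le\pi/2+\alpha$,}
\begin{equation}
H_c\,\sin(\theta_R-\pi/p)=F_c\,\sin(\pi/p).\label{exactlaw}
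\end{equation}
\emph{(b) Let $\theta_R<\pi/2+\alpha$ and $Hg(K-1)<F_c$, a range that includes a neighborhood of $H_c$. The clock wall can be coupled to the Ising wall at $F=F_cH/H_c$ so that, for all $t$,}
\begin{equation}
\langle|h(y,t)-h_I(y,t)|\rangle\le\frac{K(K-1)}2\,\bigl[1+R_L\bigl(Hg(K-1)\bigr)\bigr]=L^{o(1)}.\label{couple}
\end{equation}

\emph{Proof.} Write $F_k=Hg(k)$ and $A_k(t)=\{x:q_x(t)<k\}$.

\emph{Range of the states.} Suppose all states lie in $[0,K]$. Since $K+1\le p/2$, Eq.~(\ref{gain}) gives $G_0\le-4+D<0$ and $G_{K+1}\ge4-D>0$. The local field thus points into $(-\alpha/2,\theta_R+\alpha/2)$, and the new state again lies in $[0,K]$. Moreover, for $1\le k\le K$, the new state is below $k$ if and only if $G_k>0$.

\emph{Lower bound.} Run $I(t)$ with the fields $F_K+\xi_K$ and the same clocks. We show by induction over the updates that $I(t)\subset A_K(t)$. Suppose $x$ belongs to $I$ just after its update. Then it has $j\ge1$ neighbors in $I\subset A_K$, so it is active, and it satisfies (\ref{ising}). Neighbors in $A_K$ contribute at least $1$ to $G_K$, and the others contribute $-1$. So $G_K>0$ and $x\in A_K$. This holds for every $H$, and gives $H_c\le F_c/g(K)$.

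\emph{Trailing steps.} Assume now that $F_k<F_c$ for all $1\le k<K$. By (\ref{fc}), $F_k+D<4$. Put $W_0=0$. For $k=1,\dots,K-1$, let $J_k$ be the final set of the Ising wall with fields $F_k+\xi_k$ started from $\Lambda_{W_{k-1}}$. Let $W_k$ be one more than its greatest depth.

We claim that $A_k(t)\subset J_k$ at all times. Assume this before an update at $x\notin J_k$. The neighbors of $x$ have depth at least $W_{k-1}$, so their states are at least $k-1$. If $j$ of them lie in $J_k$, then
\[
G_k(x)\le2j-4+F_k+\xi_k(x)\le0 .
\]
The last inequality holds for $j\ge1$ because $J_k$ is final, and for $j=0$ because $F_k+D<4$. So $x$ stays outside $A_k$.

The event $\{W_k=n\}$ depends only on the random fields at depths up to $n$. Each new Ising wall therefore meets fresh disorder, and $W=W_{K-1}$ satisfies
\begin{equation}
\langle W\rangle=\sum_{k=1}^{K-1}[1+R_L(F_k)].\label{W}
\end{equation}

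\emph{Upper bound.} Let $I^W(t)$ have the same fields and clocks as $I(t)$, but start from $\Lambda_W$. A site outside $I^W$ has all its neighbors in states $K-1$ or $K$. Suppose all flipped sites lie in $I^W$. Such a site can then flip only if it satisfies (\ref{ising}) for $I^W$ with $j\ge1$, in which case it joins $I^W$. Hence
\begin{equation}
I(t)\subset A_K(t)\subset\{\text{flipped sites}\}\subset I^W(t).\label{sandwich}
\end{equation}
The expected greatest depth is at most $\langle W\rangle+R_L(F_K)$. This is $L^{o(1)}$ when $F_k<F_c$ for all $k\le K$, which proves the bounds in (a). They coincide for $\theta_R\le\pi/2+\alpha$, because $g$ is then nondecreasing on $1,\dots,K$.

\emph{Heights.} In (b), $g$ is strictly increasing on $1,\dots,K$. The height $h$ is the sum over $k$ of $g(k)/g(K)$ times the number of sites of $A_k\setminus\Lambda_0$ in the row. By (\ref{sandwich}), $h\ge h_I$ and
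\[
\sum_y[h(y,t)-h_I(y,t)]\le|I^W(t)\setminus I(t)|+(K-1)LW .
\]
Given $W$, the set $I^W(t)$ has the law of $I(t)$ shifted forward by $W$ layers. It also contains $I(t)$. So the first term on the right has mean exactly $L\langle W\rangle$. Dividing by $2L$ and using (\ref{W}) gives (\ref{couple}). $\square$

\medskip
At a given reduced field $\tau=(H-H_c)/H_c$, the Ising wall in (\ref{couple}) has the same law for every orientation. Consider the mean height, the width and the height correlation,
\[
\langle h\rangle,\qquad\langle|h-\langle h\rangle|\rangle,\qquad\langle|h(y+r,t)-h(y,t)|\rangle .
\]
By the triangle inequality, each differs from its Ising value by $L^{o(1)}$, uniformly in $t$ and $r$. Taking $L$ to be any fixed power of $t$, each power-law growth of these quantities has the same exponent for all orientations covered by (b).

These are the first-moment forms of the observables that define $\beta/\nu z$, $\zeta/z$ and $(\zeta-\zeta_{loc})/z$. Reference \cite{qin12} uses second moments for the roughness, which give the same exponents in the absence of multiscaling.

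By (\ref{fc}) and (\ref{exactlaw}), the first-order formula (\ref{hstar}) holds for these walls up to $\Delta_c=\sin(\pi/p)/m_p$, and fails for $\Delta_c<\Delta<2\Delta_c$. The orientation law holds throughout.

Table \ref{tab} compares Eq.~(\ref{law}) with the published data. They were obtained with the Metropolis rule and Gaussian fields, outside the hypotheses of Theorems 1 and 4. With no fitted parameter, the law still accounts for most of the observed variation.

\begin{table}[h]
\begin{tabular}{c c|c c}
\hline\hline
$p$ & $\theta_R$ & Eq.~(\ref{law}) & Ref.~\cite{qin12}, $\sigma=1.5$\\
\hline
6 & $2\pi/3$ & 0.500 & 0.477\\
8 & $\pi/2$ & 0.414 & 0.387\\
8 & $3\pi/4$ & 0.414 & 0.338\\
\hline\hline
\end{tabular}
\caption{The ratio $H_c(\theta_R)/H_c(2\pi/p)$.}\label{tab}
\end{table}

\section{Conclusion}

We have analyzed depinning in the random-field clock model by following the elementary steps of the wall. The results are as follows.

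i) For the Metropolis rule, weak uniform disorder and $\theta_R<\pi$, the transition field is $H_c=m_p\Delta/\sin(\theta_R-\pi/p)$. This holds for every such orientation when $p\le9$, and for $K\le2$ at any $p$. The smallest angle is hard to drive because the field exerts little torque on its leading step.

ii) For $p=6$ the antiparallel wall pins itself, with $H_c\ge1/2-\Delta$.

iii) For $p\ge6$ and uniform or Gaussian fields, $H_c=0$ once $p\Delta$ or $p\sigma$ exceeds an absolute constant.

iv) For the heat-bath rule, the orientation law persists up to twice the disorder at which the first-order formula ends. For the orientations in Theorem 4(b), the wall stays within a subpolynomial mean distance of one and the same Ising wall. Its growth and roughness exponents are then independent of the orientation.

We have not determined the values of these exponents. Whether they depend on the orientation under the Metropolis rule with Gaussian fields, the case simulated in Ref.~\cite{qin12}, remains open.

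\end{document}
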